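# Global stability of complex balanced kinetic systems with arbitrary delays of finite mean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lipták, Hangos, Pituk and Szederkényi proved that the positive equilibria of delayed complex balanced mass-action systems are semistable. They asked whether the resulting stability within a compatibility class is global. We show that it is, for every network. The delays may have arbitrary distributions of finite mean, including heavy-tailed ones. For conservative networks the finite-mean condition is also necessary. Convergence is exponential when the delays have exponential moments, and in particular for discrete delays. The main step is a uniform persistence theorem for bounded solutions of delayed weakly reversible, and more generally endotactic, systems with time-dependent rates.

## 1. Introduction

### 1.1 The model

Consider $d$ species and reactions $y_k\to y_k'$, $k=1,\dots,M$, where the complexes $y_k,y_k'\in\mathbb Z_{\ge0}^d$ are not both zero. Put $S=\operatorname{span}\{y_k'-y_k\}$ and $x^y=\prod_i x_i^{y_i}$. Inequalities, quotients and logarithms of vectors are taken coordinatewise.

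Reaction $k$ has a rate constant $\kappa_k>0$ and a delay distribution $\mu_k$, which is a probability measure on $[0,\infty)$. Its tail and mean are
$$G_k(u)=\mu_k((u,\infty)),\qquad \tau_k=\int_0^\infty G_k(u)\,du .$$
We study
$$\dot x(t)=\sum_k\Big[y_k'\int J_k(t-u)\,\mu_k(du)-y_kJ_k(t)\Big],\qquad J_k(t)=\kappa_k\,x(t)^{y_k},\tag{1}$$
for $t\ge0$. On $(-\infty,0]$ the solution equals a prescribed bounded, continuous, nonnegative *history*. Point masses $\mu_k=\delta_{\tau_k}$ give the model of [1].

If all $\tau_k$ are finite, the vector
$$z(t)=x(t)+\sum_k y_k\int_0^\infty G_k(u)J_k(t-u)\,du$$
stays in $z(0)+S$ (see Section 2). Histories with the same coset $z(0)+S$ form a *compatibility class*. For point masses these are the classes of [1]. For a constant history $c$, the value of $z(0)$ is
$$\Phi(c)=c+\sum_k\kappa_k\tau_k\,c^{y_k}y_k .$$

A vector $\bar x\ge0$ is a *complex balanced equilibrium* if
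$$\sum_k\kappa_k\bar x^{y_k}\big(F(y_k')-F(y_k)\big)=0\quad\text{for every function $F$ on the complexes.}\tag{2}$$
The system is *complex balanced* if it has a positive such equilibrium. The network is then *weakly reversible*: each reaction lies on a directed cycle [2].

A network is *conservative* if $S^\perp$ contains a positive vector. It is *endotactic* [3] if the following holds for every $q\in\mathbb R^d$:

> **(E)** If $q\cdot(y_k'-y_k)<0$, then some reaction $l$ has $q\cdot(y_l'-y_l)>0$ and $q\cdot y_l<q\cdot y_k$.

Weakly reversible networks are endotactic. Indeed, on a path from $y_k'$ back to $y_k$, take the first reaction along which $q\cdot y$ increases.

### 1.2 Previous results

**With delays.** The main theorem of [1] states that, for discrete delays, positive complex balanced equilibria are semistable. They are therefore locally asymptotically stable within their classes. The global question is posed at the end of that paper. The local theory was extended to distributed delays by Lipták, Pituk and Hangos [4], and to other kinetics by Vághy and Szederkényi [5].

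The global results known to me restrict the network.

- Komatsu and Nakajima [6, 7] proved persistence and global stability under conditions involving conservation laws and semilocking sets.
- Zhang and Gao [8] showed that a positive solution of a complex balanced system with discrete delays either converges to the positive equilibrium or approaches boundary equilibria. They excluded the second alternative when the relevant boundary faces are facets or vertices, and hence when $\dim S\le2$.
- Zhang, Gao and Dochain [9, 10] treated higher-dimensional networks that admit special decompositions.

**Without delays.** Anderson [11] proved the global attractor conjecture for one linkage class. Craciun's manuscript [12], revised in 2026, presents a general proof through persistence of bounded weakly reversible trajectories, allowing variable rates. Preprints of OpenAI prove boundedness and persistence [13], and permanence [14], for all weakly reversible systems with constant rates. Machine-checked deductions of global convergence appear in [15, 16].

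These are theorems about ordinary differential equations. They apply to special delay distributions that can be realized by finitely many intermediate species, such as Erlang distributions. A positive discrete delay has no such realization.

### 1.3 New results

**Theorem A (global convergence).** *Suppose that (1) is complex balanced and that all $\tau_k$ are finite.*

1. *Every solution exists for all $t\ge0$ and converges to a nonnegative complex balanced equilibrium.*
2. *Suppose that $x(0)>0$ or, more generally, that no coordinate of $x$ vanishes identically on $[0,\infty)$. Then the limit is positive, and it is the unique positive equilibrium $x^*$ with $\Phi(x^*)\in z(0)+S$.*
3. *Every positive equilibrium is Lyapunov stable in the supremum norm on histories.*
4. *If $\int e^{2\alpha u}\mu_k(du)<\infty$ for some $\alpha>0$ and all $k$, then every solution converges exponentially fast, with constants that may depend on the solution.*

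For point masses, this answers the question of [1] with no restriction on the network or the delays. The hypothesis in part 2 is clearly necessary for a positive limit.

The next theorem does not assume complex balance.

**Theorem B (uniform persistence).** *Let the network be endotactic and let all $\tau_k$ be finite. Allow time-dependent rates, $J_k(t)=\kappa_k(t)x(t)^{y_k}$, with continuous $\kappa_k:\mathbb R\to[\kappa_-,\kappa_+]\subset(0,\infty)$.*

*For all $B\ge1$ and $\rho>0$ there is $\varepsilon>0$, depending only on the network, the $\mu_k$, $\kappa_\pm$, $B$ and $\rho$, with the following property. Every global solution with*
$$x(0)>0,\qquad \limsup_{t\to\infty}\max_i x_i(t)<B,\qquad (z(0)+S)\cap[\rho,\infty)^d\ne\emptyset$$
*satisfies $\liminf_{t\to\infty}\min_i x_i(t)\ge\varepsilon$.*

Since $z(0)\ge x(0)$, every bounded solution with $x(0)>0$ is therefore persistent. If $0<v\in S^\perp$, then $v\cdot x(t)\le v\cdot z(0)$ for $t\geq 0$. Hence *conservative endotactic systems with delays of finite mean are permanent*: all solutions with $x(0)>0$ in one class share eventual positive lower and finite upper bounds.

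**Proposition C (sharpness).** *Let the network be conservative, with constant rates, and suppose that some $\tau_k$ is infinite. Then some strictly positive history gives a bounded solution with $\liminf_{t\to\infty}\min_i x_i(t)=0$.*

Thus, for a conservative complex balanced system, all solutions with $x(0)>0$ converge to positive equilibria **if and only if** every delay has finite mean.

Boundedness is a hypothesis in Theorem B. We prove it for complex balanced systems and for conservative ones. We make no claim about it for other delayed weakly reversible systems.

### 1.4 Method and credit

The entropy functional and the uniqueness argument in Section 5 come from [1] (see also [4]). Comparison of dominant monomials is used as in [3, 11, 12].

Two ideas come from the affine approximation lemma of [13], reproduced in [14]. The first is to write $x_i=h^{p_i}$ and test the dynamics against a vector close to $p$. The second is to choose nested thresholds indexed by the number of small coordinates. The passage from scale $h$ to scale $\sqrt h$ in Section 4 is modelled on [14].

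Those papers construct invariant polytopes. With delays, a solution can leave such a polytope because material is held in transit, and with unbounded delays the amount in transit is not controlled by the present concentrations. We instead decompose the time axis into *descents* of partial sums of concentrations. Lemma 1 shows that the loss during a deep descent cannot be explained by material in transit. Each descent then contributes a strictly positive term to an integral inequality, and this term absorbs the errors caused by the delays. No persistence theorem for ordinary differential equations is used.

## 2. Three properties of bounded solutions

Picard iteration gives a unique maximal solution of (1). It is $C^1$ for $t\ge0$ and continues as long as it stays bounded. It is also nonnegative: if $x$ is replaced by its positive part in each $J_k$, then $\dot x_i\ge0$ whenever $x_i\le0$. Every consumption term in $\dot x_i$ contains the factor $x_i$, so a coordinate that is positive at some time $t\ge0$ stays positive.

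Let $\varphi$ be continuous and bounded on each half-line $(-\infty,t]$. By Fubini's theorem,
$$\int_0^\infty G_k(u)\varphi(t-u)\,du=\int\!\!\int_{t-u}^t\varphi(s)\,ds\,\mu_k(du).$$
Hence
$$\frac d{dt}\int_0^\infty G_k(u)\varphi(t-u)\,du=\varphi(t)-\int\varphi(t-u)\,\mu_k(du).\tag{3}$$
This is valid if $\tau_k<\infty$, and also if $\varphi$ is integrable at $-\infty$. It gives
$$\dot z(t)=\sum_k(y_k'-y_k)\int J_k(t-u)\,\mu_k(du)\in S .$$

In the rest of this section and in Sections 3 and 4, we assume the hypotheses of Theorem B. The *data* are the network, the $\mu_k$, $\kappa_\pm$, $B$ and $\rho$. For a set $U$ of species, let $\mathbf 1_U$ be its indicator vector. Put
$$m=\max\{1,|y_1|_1,\dots,|y_M|_1\},\qquad X_U=\sum_{i\in U}x_i,\qquad f(t)=\sum_kJ_k(t)(y_k'-y_k).$$
In general $f\neq\dot x$.

**Lemma 1.** *There are $K,L,T,\varepsilon_0>0$ and $\theta\in(0,1)$, depending only on the data, with the following property. After a forward translation of time, every solution as in Theorem B satisfies $0<x_i\le B$ on $[0,\infty)$ for all $i$, and also:*

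**(P1)** *$x_i(s)\le e^{K(t-s)}x_i(t)$ for $0\le s\le t$.*

**(P2)** *Let $U\ne\emptyset$, $H>0$, $0\le a\le c$ and $b=\max(a,c-L)$. If $X_U\le H$ on $[a,c]$ and $X_U(c)\le\theta H$, then*
$$X_U(a)+\int_a^b\mathbf 1_U\cdot f\,dt\le \frac H2 .$$

**(P3)** *Let $0\ne v\in S^\perp$ with $v\ge0$. Every interval in $[0,\infty)$ on which $x_i\le\varepsilon_0$ for all $i\in\operatorname{supp}v$ has length at most $T$.*

*Proof.* Put $R=\kappa_+B^m$, and choose $T>0$ with $mR\sum_k\int_T^\infty G_k\le\rho/4$. Each $J_k$ is bounded on $\mathbb R$ and is eventually at most $R$. Since $G_k$ is integrable, we can translate time so that, for all $t\ge0$,
$$\max_i x_i(t)\le B,\qquad m\sum_k\int_T^\infty G_k(u)J_k(t-u)\,du\le\frac\rho2.\tag{4}$$

*(P1).* We have $y_{ki}J_k\le mRx_i$ on $[0,\infty)$. With $K=MmR$, this gives
$$\dot x_i(t)\ge-Kx_i(t)+\sum_ky_{ki}'\int J_k(t-u)\,\mu_k(du),\tag{5}$$
and (P1) follows.

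*(P3).* Normalize $|v|_1=1$. Then $v\cdot z(t)\ge\rho$ and $v\cdot y_k\le m$. Suppose the stated bounds hold on $[t-T,t]\subset[0,\infty)$. On this interval $J_k\le R\varepsilon_0$ whenever $v\cdot y_k>0$. By (4),
$$\rho\le v\cdot z(t)\le\varepsilon_0\Big(1+mR\sum_k\tau_k\Big)+\frac\rho2 .$$
Choose $\varepsilon_0$ so small that this is impossible.

*(P2).* Choose $L\ge1$ with $\mu_k([0,L-1])\ge\frac12$ for all $k$. Let $s\ge0$ and $y_{ki}'\ge1$. By (5), Fubini's theorem and (P1),
$$x_i(s+L)\ge e^{-KL}\int_s^{s+L}\!\!\int J_k(t-u)\,\mu_k(du)\,dt\ge\frac{e^{-KL}}2\int_s^{s+1}J_k(t)\,dt\ge\frac{J_k(s)}A,\tag{6}$$
where $A=2(\kappa_+/\kappa_-)e^{K(L+m)}$.

Discarding the output of reactions started before time $a$ gives
$$\int_a^b\!\!\int J_k(t-u)\,\mu_k(du)\,dt\ge\int_a^b\big(1-G_k(b-s)\big)J_k(s)\,ds .$$
Integrating (1) over $[a,b]$, we obtain
$$X_U(a)+\int_a^b\mathbf 1_U\cdot f\,dt\le X_U(b)+\sum_k(\mathbf 1_U\cdot y_k')\int_0^{b-a}G_k(u)J_k(b-u)\,du.\tag{7}$$

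By (P1), $X_U(b)\le\theta e^{KL}H$. If $b=a$, the last sum vanishes. Otherwise $c=b+L$. In that case, for $0\le u\le b-a$ and $\mathbf 1_U\cdot y_k'>0$, (6) and (P1) give
$$J_k(b-u)\le AX_U(c-u)\le AH\min(1,\theta e^{Ku}).$$
So the right side of (7) is at most
$$H\Big[\theta e^{KL}+A\sum_k|y_k'|_1\int_0^\infty G_k(u)\min(1,\theta e^{Ku})\,du\Big].$$
Since each $G_k$ is integrable, the bracket tends to $0$ as $\theta\to0$, by dominated convergence. Choose $\theta$ so that it is at most $\frac12$. ∎

Call a solution *admissible* if it satisfies the conclusions of Lemma 1 on $[0,\infty)$.

## 3. An integral inequality at every scale

For an admissible solution and $0<h<1$, define $p(t)$ by $x_i(t)=h^{p_i(t)}$. For $q\in\mathbb R^d$ and an interval $I$, put
$$W_q(I)=\int_I\big(q\cdot f(t)-\sigma(t)\big)\,dt,\qquad
\sigma(t)=\begin{cases}h^{m+2}&\text{if }\min_i x_i(t)\le\sqrt h,\\0&\text{otherwise.}\end{cases}$$
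The penalty $\sigma$ will make the final lower bound uniform over solutions.

Throughout this section, "for small $h$" means "for all $h\in(0,h_0]$". **The threshold $h_0$, all constants and all $o(\cdot)$ terms are independent of the admissible solution and of the time interval.** They may depend on the data and on the vectors $q$ under consideration.

For $q\in[0,\infty)^d$ write
$$\lambda=\lambda(q)=\max_iq_i,\qquad V=V(q)=\{i:q_i=\lambda\}.$$
A *$(q,\eta)$-interval* is a compact interval in $[0,\infty)$ throughout which
$$p_i\le1\ \ (\text{all }i),\qquad |p_i-q_i|\le\eta\ \ (i\notin V),\qquad p_i\ge\lambda-\eta\ \ (i\in V).$$
Thus the species in $V$ may be much smaller than $h^\lambda$.

**Definition.** The vector $q$ is *controlled*, with *shift* $\gamma\ge0$ and *tolerance* $\eta>0$, if for small $h$ every $(q,\eta)$-interval $I$ of every admissible solution satisfies
$$W_{q+\gamma\mathbf 1_V}(I)\ge-h^{\lambda+\eta}.$$

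A tolerance may always be decreased. Every $q$ with $\lambda>1$ is controlled, since there are no $(q,\eta)$-intervals when $\eta<\lambda-1$.

**Lemma 2.** *For each $q\in[0,1]^d$ there is $\delta>0$ such that, for small $h$, the bound*
$$W_q(I)\ge-h^{\lambda+\delta}$$
*holds for every $(q,\delta)$-interval $I$ that satisfies one of the following conditions:*

(i) *$I$ has length at most $L$;*

(ii) *$p_i\le\lambda+\delta$ on $I$ for all $i\in V$.*

*Proof.* Choose $g\in(0,1]$ not exceeding any positive difference between two of the numbers
$$0,\ q_1,\dots,q_d,\ q\cdot y_1,\dots,q\cdot y_M .$$
Put $\delta=g/(4m)$, so that $\lambda+\delta<m+2$. On $I$, every reaction satisfies
$$J_k\le\kappa_+h^{q\cdot y_k-g/4}.$$
In case (ii), every reaction also satisfies
$$J_l\ge\kappa_-h^{q\cdot y_l+g/4}.\tag{8}$$
Without (ii), inequality (8) still holds when $q\cdot y_l<\lambda$, because the integer vector $y_l$ then contains no species of $V$.

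Call reaction $k$ *gaining* if $q\cdot(y_k'-y_k)>0$ and *losing* if $q\cdot(y_k'-y_k)<0$. Let $\Gamma(t)\ge0$ be the total contribution of the gaining reactions to $q\cdot f(t)$. By (E), each losing $k$ has a gaining partner $l$ with $q\cdot y_l\le q\cdot y_k-g$. If (ii) holds, or if $q\cdot y_k\le\lambda$, then (8) applies to $l$, and
$$J_k\le(\kappa_+/\kappa_-)\,h^{g/2}J_l .$$
For small $h$, all such losing reactions together contribute at least $-\Gamma/2$ to $q\cdot f$.

In case (i), every remaining losing reaction has $q\cdot y_k\ge\lambda+g$, and so $J_k\le\kappa_+h^{\lambda+3g/4}$. Hence, for small $h$,
$$W_q(I)\ge-L\big(Ch^{\lambda+3g/4}+h^{m+2}\big)\ge-h^{\lambda+\delta}.$$

In case (ii), $q\cdot f\ge\Gamma/2\ge0$ on $I$. There are three possibilities.

- If $q\notin S^\perp$, then a gaining reaction exists, by (E). Since all $x_i\ge h$, its flux is at least $\kappa_-h^m$. Thus $q\cdot f\ge\sigma$ for small $h$, and $W_q(I)\ge0$.
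- If $q=0$, then all $p_i\le\delta<\frac12$. Thus $\sigma=0$ on $I$, and $W_q(I)=0$.
- If $0\ne q\in S^\perp$, then $x_i\le h^{g-\delta}\le\varepsilon_0$ on $I$ for $i\in\operatorname{supp}q$ and small $h$. By (P3), $W_q(I)\ge-Th^{m+2}\ge-h^{\lambda+\delta}$. ∎

For $\emptyset\ne U\subseteq V$ and $\beta>\lambda$, put
$$q^{U,\beta}=q+(\beta-\lambda)\mathbf 1_U .$$
This vector has maximum $\beta$, attained exactly on $U$.

**Lemma 3.** *Let $q\in[0,1]^d$. If all the vectors $q^{U,\beta}$ are controlled, then $q$ is controlled with shift $0$.*

*Proof.* Let $n=|V|$, take $\delta$ from Lemma 2, and put $\beta_0=\lambda+\delta$. We choose
$$\beta_0>\beta_1>\dots>\beta_n>\lambda$$
successively, starting with any $\beta_1\in(\lambda,\beta_0)$. Once $\beta_j$ is chosen, with $j\ge1$, let $\eta_j$ be a common tolerance for the finitely many vectors $q^{U,\beta_j}$ with $|U|=j$. If $j<n$, require $\beta_{j+1}<\lambda+\eta_j$. Finally, put
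$$\eta=\min\{\eta_1,\dots,\eta_n,(\beta_n-\lambda)/2\}<\delta .$$

For $0\le j\le n$, call a $(q,\eta)$-interval *$j$-regular* if throughout it
$$X_U\ge\theta h^{\beta_{|U|}}\qquad\text{for all }U\subseteq V\text{ with }|U|>j .$$
We prove by induction on $j$ that there is a constant $C_j$ such that, for small $h$,
$$W_q(I)\ge-C_jh^{\beta_j}\qquad\text{for every $j$-regular interval }I.\tag{9}$$
This suffices, since every $(q,\eta)$-interval is $n$-regular and $\beta_n>\lambda+\eta$.

For $j=0$ we have $x_i\ge\theta h^{\beta_1}\ge h^{\beta_0}$ for $i\in V$ and small $h$. So (9) follows from Lemma 2(ii).

Now let $j\ge1$, let $I$ be $j$-regular, and put $H=h^{\beta_j}$. Below, $U$ ranges over the $j$-element subsets of $V$.

*Step 1: at most one $X_U$ is small at a time.* Suppose $t\in I$ and $X_U(t)\le H$. For $i\in V\setminus U$, regularity applied to $U\cup\{i\}$ gives, for small $h$,
$$x_i(t)\ge\theta h^{\beta_{j+1}}-H>\max\{H,h^{\lambda+\eta_j}\}.$$
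If $j=n$ there is no such $i$, and there is only one $U$. In all cases, the sets
$$\{t\in I:X_U(t)\le H\}$$
are pairwise disjoint.

Moreover, every compact interval contained in the set belonging to $U$ is a $(q^{U,\beta_j},\eta_j)$-interval. Indeed, on such an interval all $p_i\le1$, and

- $p_i\ge\beta_j$ for $i\in U$;
- $\lambda-\eta\le p_i\le\lambda+\eta_j$ for $i\in V\setminus U$;
- $|p_i-q_i|\le\eta$ for $i\notin V$.

*Step 2: descents and gaps.* Consider the components of the relatively open set $\{t\in I:X_U<H\}$ that meet the compact set $\{t\in I:X_U\le\theta H\}$. There are finitely many. For each one, let $a$ be its infimum, and let $c$ be the last time in it at which $X_U\le\theta H$. Call $[a,c]$ a *descent* for $U$.

The descents for all $U$ are pairwise disjoint, and each satisfies the hypotheses of (P2). Call a descent *complete* if $X_U(a)=H$. An incomplete descent has $a=\min I$, so there is at most one.

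The *gaps* are the closures of the components of the complement of all descents in $I$. Outside the descents, $X_U>\theta H$ for every $U$. Hence each gap $I'$ is $(j-1)$-regular, and by induction
$$W_q(I')\ge-C_{j-1}h^{\beta_{j-1}}=-o(H).\tag{10}$$

*Step 3: the contribution of a descent.* Let $\gamma_U>0$ be the sum of $\beta_j-\lambda$ and the shift of $q^{U,\beta_j}$. For a descent $[a,c]$, put $b=\max(a,c-L)$. Then
$$W_q([a,c])=W_{q+\gamma_U\mathbf 1_U}([a,b])-\gamma_U\int_a^b\mathbf 1_U\cdot f\,dt+W_q([b,c]).$$
By Step 1 and the control of $q^{U,\beta_j}$, the first term is at least $-Hh^{\eta_j}$. By (P2), the second is at least $\gamma_U(X_U(a)-H/2)$. By Lemma 2(i), the third is at least $-h^{\beta_0}$. Therefore
$$W_q([a,c])\ge\gamma_U\Big(X_U(a)-\frac H2\Big)-o(H).\tag{11}$$

*Step 4: summation.* Pair each complete descent with the gap that follows it, if there is one. By (10) and (11), the pair contributes at least $\gamma_UH/2-o(H)$. This is nonnegative for small $h$, uniformly over all pairs. The unpaired pieces are at most one descent and one gap, and together they contribute at least $-C_jH$ for a suitable $C_j$. This proves (9), whatever the number of descents. ∎

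**Proposition 4.** *Every $q\in[0,1]^d$ is controlled with shift $0$.*

*Proof.* By Lemma 3, it suffices to show that every vector in $[0,\infty)^d$ is controlled with some shift. Suppose not, and choose an uncontrolled $q$ with $|V|$ minimal. For $s\ge\lambda$ put $q(s)=q+(s-\lambda)\mathbf 1_V$, and let
$$s^*=\sup\{s\ge\lambda:q(s)\text{ is not controlled}\}\in[\lambda,1].$$

Every vector $q(s^*)^{U,\beta}$ is controlled. For $U\subsetneq V$ this follows from the minimality of $|V|$, and for $U=V$ from the definition of $s^*$. By Lemma 3, $q(s^*)$ is controlled with shift $0$ and some tolerance $\eta$.

Let $\max(\lambda,s^*-\eta/2)\le s\le s^*$. Every $(q(s),\eta/2)$-interval $I$ is a $(q(s^*),\eta)$-interval. Hence, for small $h$,
$$W_{q(s)+(s^*-s)\mathbf 1_V}(I)=W_{q(s^*)}(I)\ge-h^{s^*+\eta}\ge-h^{s+\eta/2}.$$
So all these $q(s)$ are controlled, contrary to the definition of $s^*$. ∎

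## 4. Proof of Theorem B

By Lemma 1 we may assume that the solution is admissible.

**Persistence.** Choose $1>\beta_1>\dots>\beta_d>0$ successively, as follows. Given $\beta_j$, Proposition 4 provides a common tolerance $\eta_j$, with shift $0$, for the vectors $\beta_j\mathbf 1_U$ with $|U|=j$. If $j<d$, require $\beta_{j+1}<\eta_j$.

Take $h$ small, and in addition so small that $h^{\beta_d}<\min_ix_i(0)$. We claim that
$$X_U(t)>\theta h^{\beta_{|U|}}\qquad\text{for all }t\ge0\text{ and all }U\ne\emptyset .$$

Otherwise, let $c$ be the first time at which this fails, say for $U$. Put $j=|U|$ and $H=h^{\beta_j}$. Since $X_U(0)>H$, there is a last time $a<c$ with $X_U(a)=H$. On $[a,c]$ we have $X_U\le H$, and $x_i\ge\theta h^{\beta_1}\ge h$ for all $i$. For $i\notin U$ we also have
$$h^{\eta_j}\le\theta h^{\beta_{j+1}}-H\le x_i\le B\le h^{-\eta_j}.$$
So $[a,c]$ is a $(\beta_j\mathbf 1_U,\eta_j)$-interval. With $b=\max(a,c-L)$, Proposition 4 and (P2) give
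$$-Hh^{\eta_j}\le W_{\beta_j\mathbf 1_U}([a,b])\le\beta_j\int_a^b\mathbf 1_U\cdot f\,dt\le-\frac{\beta_jH}2 .$$
This is false for small $h$, which proves the claim. Taking $|U|=1$, we obtain
$$\ell:=\liminf_{t\to\infty}\min_ix_i(t)>0 .$$

**Uniformity.** Apply Proposition 4 to $q=0$. It gives a tolerance $\eta$ and a threshold $h_0$ that depend only on the data. Decrease $h_0$ so that $B\le h_0^{-\eta}$.

Suppose $\ell\le2h_0$, and put $h=\ell/2$. Eventually all $x_i\ge h$, so every sufficiently late compact interval $I$ is a $(0,\eta)$-interval. For such $I$,
$$\int_I\sigma\,dt=-W_0(I)\le h^\eta .$$
Hence the set $Z=\{t\ge0:\min_ix_i(t)\le\sqrt h\}$ has finite measure.

If $t\ge1$ and $\min_ix_i(t)\le e^{-K}\sqrt h$, then $[t-1,t]\subseteq Z$ by (P1). This cannot happen for arbitrarily large $t$. Thus $\ell\ge e^{-K}\sqrt{\ell/2}$, that is, $\ell\ge e^{-2K}/2$.

Theorem B follows with $\varepsilon=\min(2h_0,e^{-2K}/2)$. ∎

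## 5. Proof of Theorem A

The rates are now constant. Fix a positive complex balanced equilibrium $\bar x$, and put $\omega_k=\kappa_k\bar x^{y_k}$ and $\xi=x/\bar x$. In this section, constants $C$ may depend on the solution. In 5.1–5.3 we assume $x(0)>0$.

### 5.1 Entropy, boundedness and stability

For $a\ge0$ and $b>0$ let $\phi(a,b)=a\log(a/b)-a+b$, with $0\log0=0$. Taylor's formula and the inequality $\log s\le s-1$ give
$$\frac{(a-b)^2}{2\max(a,b)}\le\phi(a,b)\le\frac{(a-b)^2}b.\tag{12}$$
Define
$$\mathcal E(t)=\sum_i\bar x_i\,\phi(\xi_i(t),1)+\sum_k\omega_k\int_0^\infty G_k(u)\,\phi\big(\xi(t-u)^{y_k},1\big)\,du .$$

Write $a=\xi(t-u)^{y_k}$, $b=\xi(t)^{y_k'}$ and $c=\xi(t)^{y_k}$. By (1) and (3), the contribution of reaction $k$ to $\dot{\mathcal E}$ is
$$\omega_k\int\big[a\log b-c\log c+\phi(c,1)-\phi(a,1)\big]\mu_k(du)=\omega_k\int\big[b-c-\phi(a,b)\big]\mu_k(du).$$
The terms $\omega_k(b-c)$ sum to zero, by (2) with $F(y)=\xi(t)^y$. Thus
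$$\dot{\mathcal E}=-D,\qquad D(t)=\sum_k\omega_k\int\phi\big(\xi(t-u)^{y_k},\xi(t)^{y_k'}\big)\mu_k(du)\ge0.\tag{13}$$
It follows that $x$ is bounded and global, and that $\int_0^\infty D<\infty$. By Theorem B, $x([0,\infty))$ lies in a compact subset of $(0,\infty)^d$.

As the history tends uniformly to $\bar x$, the value $\mathcal E(0)$ tends to $0$. So (12) and (13) show that $\bar x$ is Lyapunov stable.

A positive equilibrium $x^*$ has $D=0$, and therefore
$$\log(x^*/\bar x)\in S^\perp.\tag{14}$$
Conversely, (14) says that $(x^*/\bar x)^{y_k}=(x^*/\bar x)^{y_k'}$ for all $k$. Applying (2) to $F(y)(x^*/\bar x)^y$ then shows that $x^*$ is a complex balanced equilibrium. Hence every positive equilibrium can serve as $\bar x$, which proves part 3.

For positive $x$ and $x'$, monotonicity of the logarithm gives
$$(\log x-\log x')\cdot\big(\Phi(x)-\Phi(x')\big)\ge(\log x-\log x')\cdot(x-x'),\tag{15}$$
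and the right side is positive unless $x=x'$. For two positive equilibria in one class, the left side vanishes by (14). So each class contains at most one positive equilibrium.

### 5.2 Convergence

Put
$$r_k(t)=\int\xi(t-u)^{y_k}\mu_k(du)-\xi(t)^{y_k'}.$$
By (2) with $F(y)=\xi(t)^y\,y$, equation (1) becomes $\dot x=\sum_k\omega_kr_ky_k'$. By (12), boundedness and Jensen's inequality,
$$r_k^2\le CD,\qquad|\dot x|^2\le CD.\tag{16}$$
In particular $r_k\in L^2(0,\infty)$. Since $x$ is bounded on $\mathbb R$ and Lipschitz on $[0,\infty)$,
$$|r_k(t)-r_k(s)|\le C(t-s)+CG_k(s)\qquad(0\le s\le t).$$
As $G_k(s)\to0$, these two facts force $r_k(t)\to0$. Hence $\dot x(t)\to0$, and $x(t-u)-x(t)\to0$ for each fixed $u$. Dominated convergence now gives
$$\xi(t)^{y_k}-\xi(t)^{y_k'}\to0,\qquad z(t)-\Phi(x(t))\to0 .$$

Every limit point $x^*$ of $x(t)$ is positive. By the last display, it satisfies (14) and $\Phi(x^*)\in z(0)+S$. By 5.1 there is at most one such point, so $x(t)\to x^*$.

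### 5.3 Exponential rate

Assume the moment condition in part 4, and take $\bar x=x^*$. Put
$$Y(t)=e^{-\alpha t}+\int_0^te^{-\alpha(t-s)}D(s)\,ds,\qquad\text{so that}\qquad\dot Y=D-\alpha Y .$$
For all $t,u\ge0$,
$$|x(t-u)-x(t)|^2\le C(1+u)e^{\alpha u}\,Y(t).\tag{17}$$
For $u\le t$ this follows from (16) and the Cauchy–Schwarz inequality. For $u>t$ it follows from boundedness, because then $e^{\alpha u}Y(t)\ge1$.

The function $(1+u)e^{\alpha u}$ is integrable against both $\mu_k(du)$ and $G_k(u)\,du$. So (16) and (17) give, at each time $t\ge0$,
$$|\xi^{y_k}-\xi^{y_k'}|^2\le C(D+Y),\qquad|z-\Phi(x)|^2\le CY .$$

Let $P$ be the orthogonal projection onto $S$. Recall that $x$ stays in a compact subset of $(0,\infty)^d$. The first estimate therefore bounds each $|(y_k'-y_k)\cdot\log\xi|$ by $C\sqrt{D+Y}$, and so
$$|P\log\xi|\le C\sqrt{D+Y}.$$
Since $z-\Phi(x^*)\in S$, the second estimate gives
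$$\big|(1-P)\big(\Phi(x)-\Phi(x^*)\big)\big|\le C\sqrt Y .$$

Split the scalar product in (15) along $S\oplus S^\perp$. Both $|\log\xi|$ and $|\Phi(x)-\Phi(x^*)|$ are at most $C|x-x^*|$, so
$$|x-x^*|^2\le C\log\xi\cdot\big(\Phi(x)-\Phi(x^*)\big)\le C|x-x^*|\sqrt{D+Y}.$$
Together with (12) and (17), this yields
$$\mathcal E\le C\big(|x-x^*|^2+Y\big)\le C(D+Y).$$
Hence, for some $\nu>0$,
$$\frac d{dt}(2\mathcal E+Y)=-D-\alpha Y\le-\nu\,(2\mathcal E+Y).$$
By (12), $|x(t)-x^*|^2\le C\mathcal E(t)\le Ce^{-\nu t}$.

### 5.4 Arbitrary nonnegative histories

Add $\epsilon\in(0,1]$ to every coordinate of the history. By (13), the resulting solutions are bounded uniformly in $\epsilon$ and $t$. By Gronwall's inequality, as $\epsilon\to0$ they converge to $x$ on compact subsets of its interval of existence. So $x$ is bounded and global.

Let $\Sigma$ be the set of species that do not vanish identically on $[0,\infty)$. Translate time, which preserves the class, so that on $[0,\infty)$ the species in $\Sigma$ are positive and the others are zero. Call a complex *present* if its support lies in $\Sigma$, and *absent* otherwise.

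Suppose $y_k'$ is absent. The equation for a species in $\operatorname{supp}y_k'\setminus\Sigma$ gives
$$\int J_k(t-u)\,\mu_k(du)=0\qquad\text{for all }t\ge0 .$$
Then $y_k$ is absent too, since otherwise $J_k>0$ on $[0,\infty)$ and the integral would be positive for large $t$. So reaction $k$ contributes nothing to (1).

Thus a present source has a present product. By weak reversibility, each connected component of the reaction graph consists entirely of present complexes or entirely of absent ones. The present components form a complex balanced system on the species in $\Sigma$, and $(x_i)_{i\in\Sigma}$ solves it with a positive value at time $0$.

If no reaction remains, then $x$ is constant on $[0,\infty)$. Otherwise 5.2 and 5.3 apply to this subsystem. In either case the limit, extended by zeros, satisfies (2) for the whole network. This proves parts 1 and 4. If $\Sigma$ contains all species, the subsystem is the whole system, which proves part 2. ∎

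## 6. Proof of Proposition C

Let $0<v\in S^\perp$. Since $v\cdot y_l=v\cdot y_l'$ and these two complexes are not both zero, every source $y_l$ is nonzero.

Take the history $x_i(s)=e^s$ for all $i$ and $s\le0$. Each $J_l$ is then integrable on $(-\infty,0]$. So $z$ is finite, (3) applies, and $v\cdot z$ is constant. In particular the solution is bounded and global, and for every $k$,
$$(v\cdot y_k)\int_0^tG_k(u)J_k(t-u)\,du\le v\cdot z(0)\qquad(t\ge0).$$

If $\liminf_{t\to\infty}\min_ix_i(t)$ were positive, each $J_k$ would have a positive lower bound on $[0,\infty)$. The last inequality would then give $\tau_k=\int_0^\infty G_k<\infty$ for all $k$, contrary to the hypothesis. ∎
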